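\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\WS}{\stackrel{*}{\longrightarrow}}

\begin{document}
\title{A short proof of the asymptotics of discrete Riesz $d$-polarization on subsets of $d$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\noindent We give a short, self-contained proof of the theorem of S.V.~Borodachov and N.~Bosuwan on the Riesz $d$-polarization of a finite union $A$ of compact subsets of $d$-dimensional $C^1$-manifolds in $\R^m$. The theorem gives the dominant term of the $N$-point polarization constant and, when $\Hd(A)>0$, the limit distribution of asymptotically optimal configurations. The upper estimate comes from truncating the kernel and integrating. The lower estimate comes from an explicit configuration, so that no result on minimal energy is needed.

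The original assumption that the pairwise intersections of the subsets have $\Hd$-measure zero is not used.

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Key words and phrases.} Riesz polarization, Chebyshev constants, Hausdorff measure, uniform distribution}
\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary: 31C20, 31C45, Secondary: 28A78}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}

By an \emph{$N$-point configuration} we mean a list $\omega_N=\{x_1,\ldots,x_N\}$ of points of $\R^m$, with repetitions allowed and counted. Given an infinite compact set $A\subset\R^m$ and $s>0$, put
$$
M^s(\omega_N;A):=\inf_{y\in A}\sum_{i=1}^N\frac1{|y-x_i|^s},
\qquad
M^s_N(A):=\sup_{\omega_N\subset A}M^s(\omega_N;A).
$$
The number $M_N^s(A)$ is the \emph{$N$-point Riesz $s$-polarization constant}, or Chebyshev constant, of $A$. Its study goes back to M.~Ohtsuka \cite{Ohtsuka}, and an account of the subject is given in \cite[Chapter 14]{BHS}.

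We are concerned with the case where $s$ equals the dimension $d$ of the set. Write $\beta_d$ for the volume of the unit ball of $\R^d$, and $\Hd$ for the $d$-dimensional Hausdorff measure, scaled to agree with the Lebesgue measure $\Ld$ on $\R^d$. T.~Erd\'elyi and E.B.~Saff \cite{ES} proved that
\begin{equation}\label{conj}
\lim_{N\to\infty}\frac{M^d_N(A)}{N\ln N}=\frac{\beta_d}{\Hd(A)}
\end{equation}
for balls and spheres, and conjectured the same for all infinite compact subsets of $d$-dimensional $C^1$-manifolds. S.V.~Borodachov and N.~Bosuwan \cite{BB} proved the conjecture, also for finite unions of such sets with pairwise intersections of $\Hd$-measure zero. They showed in addition that asymptotically optimal configurations are uniformly distributed if $\Hd(A)>0$.

Later papers treat weighted kernels and the case $s>d$ \cite{BHRS}, configurations not confined to $A$ \cite{HPS}, and sets of low smoothness for $s>d$ \cite{ARVW}. For the unweighted case $s=d$, both \cite{BHRS} and \cite{HPS} refer to \cite{BB}.

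The lower estimate in \cite{ES} and \cite{BB} rests on the inequality $M_N^d(A)\geq\mathcal E_d(A,N)/(N-1)$, where $\mathcal E_d(A,N)$ is the minimal $N$-point Riesz $d$-energy of $A$. It then needs the asymptotics of $\mathcal E_d(A,N)$ found by D.P.~Hardin and E.B.~Saff \cite{HS}, whose proof starts from the asymptotics and the equidistribution of minimal energy points on the sphere. We replace this whole chain by a construction. Hausdorff measure on a slight enlargement of $A$ is moved to the nearest points of a net in $A$, and the resulting masses are rounded up to integers. Moving mass from outside $A$ can double its distance to a point of $A$. We make up for this by counting that mass $2^d$ times, which costs little because there is little of it.

The upper estimate in \cite{ES} and \cite{BB} follows an argument of A.B.J.~Kuijlaars and E.B.~Saff \cite{KS}: one removes a small ball around each point of the configuration and averages the potential over what is left. We remove nothing. If a sum of non-negative terms is at least $T$, it stays at least $T$ when every term is truncated at $T$, and the truncated kernel can be integrated directly. This gives one inequality between measures, which contains both the upper estimate and the limit distribution.

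Several ingredients have precedents. Localizing the averaging argument to find the limit distribution is the idea of \cite{BB}. D.P.~Hardin, M.~Petrache, and E.B.~Saff \cite{HPS} work with almost flat Lipschitz graphs and replace points outside $A$ by boundedly many points of $A$; our factor $2^d$ is a simple device of the same kind. Maximal separated sets give lower bounds of the right order for $s>d$ in \cite[Remark 1]{ES} and \cite{ARVW}. Truncation and discretization by nearest points are standard tools. No result of these papers is used below.

\section{Notation and definitions}

The open ball in $\R^d$ with center $v$ and radius $r$ is denoted by $B(v,r)$. To a configuration $\omega_N=\{x_1,\ldots,x_N\}$ we attach the probability measure $\nu(\omega_N):=\frac1N\sum_{i=1}^N\delta_{x_i}$, where $\delta_x$ is the unit mass at $x$. For Borel probability measures on a compact set $A$, the notation $\nu_N\WS\nu$ means that $\int\varphi\,d\nu_N\to\int\varphi\,d\nu$ for all continuous $\varphi$.

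\begin{remark}
We use three textbook facts about Borel measures on a compact set $A\subset\R^m$. Finite measures are inner regular with respect to compact sets. Every sequence of probability measures has a weak$^*$ convergent subsequence. If $\nu_N\WS\nu$, then $\limsup\nu_N(F)\leq\nu(F)$ for every closed set $F$.
\end{remark}

A sequence $\{\omega_N\}_{N=1}^\infty$ of $N$-point configurations on $A$ is \emph{asymptotically optimal} if $M^d(\omega_N;A)/M^d_N(A)\to1$ as $N\to\infty$.

As in \cite{BB}, a set $W\subset\R^m$ is a \emph{$d$-dimensional $C^1$-manifold} if it is covered by relatively open subsets, each of which is the image of an open subset of $\R^d$ under a $C^1$ homeomorphism whose derivative has rank $d$ everywhere. We will work with the following kind of local coordinates.

\begin{definition}
Let $\lambda>1$. A \emph{$\lambda$-chart} $(U,f,P)$ consists of an open ball $U\subset\R^d$, a $\lambda$-Lipschitz map $f:U\to\R^m$, and a $1$-Lipschitz map $P:\R^m\to\R^d$ such that $P(f(u))=u$ for all $u\in U$.
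\end{definition}

Since an $L$-Lipschitz map multiplies $\Hd$ by at most $L^d$, a $\lambda$-chart satisfies
\begin{equation}\label{meas}
\Ld(E)\leq\Hd(f(E))\leq\lambda^d\Ld(E)\qquad\text{for all Borel sets }E\subset U.
\end{equation}
Smoothness enters the proof only through the next statement, a routine consequence of the inverse function theorem that is proved in the Appendix.

\begin{proposition}\label{charts}
Let $A$ be a finite union of compact subsets of $d$-dimensional $C^1$-manifolds in $\R^m$, and let $\lambda>1$. There are finitely many $\lambda$-charts $(U_j,f_j,P_j)$ and a number $r_0>0$ such that every $y\in A$ can be written as $y=f_j(v)$ for some $j$ and $v$ with $B(v,r_0)\subset U_j$.
\end{proposition}

In particular, $\Hd(A)<\infty$ by \eqref{meas}.

\section{Main results}

The following theorem contains \cite[Theorem 3.1]{BB}, where it is also assumed that $\Hd(A_i\cap A_j)=0$ for $i\neq j$.

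\begin{thm}\label{main}
Let $d\leq m$ be positive integers and let $A=A_1\cup\dots\cup A_l$ be an infinite set, each $A_i$ being a compact subset of a $d$-dimensional $C^1$-manifold in $\R^m$. Then
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{M^d_N(A)}{N\ln N}=\frac{\beta_d}{\Hd(A)},
\end{equation}
where the right-hand side is $\infty$ if $\Hd(A)=0$. If $\Hd(A)>0$, then every asymptotically optimal sequence $\{\omega_N\}_{N=1}^\infty$ satisfies
\begin{equation}\label{distr}
\nu(\omega_N)\WS\frac{\Hd|_A}{\Hd(A)},\qquad N\to\infty.
\end{equation}
\end{thm}

From now on $A$ is as in Theorem \ref{main}. The theorem will follow from Theorems \ref{upper} and \ref{lower}, which are independent of each other.

\section{Upper estimate}

\begin{thm}\label{upper}
Let $c>0$, let $\mathcal N\subset\NN$ be infinite, and let $\omega_N$, $N\in\mathcal N$, be $N$-point configurations on $A$ such that $M^d(\omega_N;A)\geq cN\ln N$ and $\nu(\omega_N)\WS\nu$. Then
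$$
c\,\Hd(E)\leq\beta_d\,\nu(E)\qquad\text{for every Borel set }E\subset A.
$$
\end{thm}

\begin{proof}
Let $(U,f,P)$ be a $\lambda$-chart and $K\subset A\cap f(U)$ a non-empty compact set. Fix $\rho>0$ and put $K_\rho:=\{x\in A:\dist(x,K)\leq\rho\}$. Write $\omega_N=\{x_1,\ldots,x_N\}$ and $T:=cN\ln N$.

For $y\in K$ we have $\sum_i|y-x_i|^{-d}\geq T$. This remains true when each term is truncated at $T$, since either no term changes or some term becomes equal to $T$. As $P$ is $1$-Lipschitz, we get
\begin{equation}\label{trunc}
T\leq\sum_{i=1}^N\min\{T,|y-x_i|^{-d}\}
\leq\frac N{\rho^d}+\sum_{x_i\in K_\rho}\min\{T,|P(y)-P(x_i)|^{-d}\}.
\end{equation}
All the distances $|P(y)-P(x_i)|$ are at most $R:=\operatorname{diam}A$. For $N$ so large that $TR^d\geq1$, polar coordinates in $\R^d$ give
$$
\int_{|u|\leq R}\min\{T,|u|^{-d}\}\,du=\beta_d\bigl(1+\ln(TR^d)\bigr)=(\beta_d+o(1))\ln N.
$$
Hence, integrating \eqref{trunc} with respect to $P(y)$ over $P(K)$ and dividing by $N\ln N$, we obtain
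$$
\Bigl(c-\frac1{\rho^d\ln N}\Bigr)\Ld(P(K))\leq(\beta_d+o(1))\,\nu(\omega_N)(K_\rho).
$$
Let $N\to\infty$ in $\mathcal N$, using that $K_\rho$ is closed, and then let $\rho\to0$. The result is $c\,\Ld(P(K))\leq\beta_d\,\nu(K)$. Since $K=f(P(K))$, inequality \eqref{meas} yields
$$
c\,\Hd(K)\leq\lambda^d\beta_d\,\nu(K).
$$
By inner regularity, this holds with $K$ replaced by any Borel subset of $A\cap f(U)$. By Proposition \ref{charts}, every Borel set $E\subset A$ is a finite disjoint union of such subsets, for various $\lambda$-charts. Thus $c\,\Hd(E)\leq\lambda^d\beta_d\,\nu(E)$ for every $\lambda>1$, and the theorem follows.
\end{proof}

\section{Lower estimate}

\begin{thm}\label{lower}
We have
$$
\liminf_{N\to\infty}\frac{M^d_N(A)}{N\ln N}\geq\frac{\beta_d}{\Hd(A)}.
$$
\end{thm}

It is not enough to discretize $\Hd|_A$, since this measure may be very thin near some points of $A$, for example near isolated ones. The next lemma lets us borrow mass from a larger set.

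\begin{lemma}\label{round}
Let $S\supset A$ be a Borel set with $0<\Hd(S)<\infty$. Let $\delta>0$, and let $Z\subset A$ be a finite set such that $\dist(a,Z)\leq\delta$ for all $a\in A$. Then, for $N>\#Z$,
$$
M_N^d(A)\geq\frac{N-\#Z}{\Hd(A)+2^d\Hd(S\setminus A)}\ \inf_{y\in A}\int_S\frac{d\Hd(x)}{(|y-x|+\delta)^d}.
$$
\end{lemma}

\begin{proof}
Put $w:=1$ on $A$ and $w:=2$ on $S\setminus A$, and define a measure on $S$ by $d\mu:=w^d\,d\Hd$. Then $\mu(S)=\Hd(A)+2^d\Hd(S\setminus A)$. For $x\in S$, let $\pi(x)$ be the point of $Z$ nearest to $x$, with ties broken by a fixed ordering of $Z$. The map $\pi$ is Borel, and $|x-\pi(x)|\leq\dist(x,A)+\delta$. So for every $y\in A$,
\begin{equation}\label{move}
|y-\pi(x)|\leq|y-x|+\dist(x,A)+\delta\leq w(x)\,(|y-x|+\delta).
\end{equation}

Let $q:=(N-\#Z)/\mu(S)$ and place $\lceil q\,\mu(\pi^{-1}(z))\rceil$ points at each $z\in Z$. This uses at most $q\,\mu(S)+\#Z=N$ points; put the remaining ones anywhere on $A$. By \eqref{move}, the resulting configuration $\{x_1,\ldots,x_N\}$ satisfies, for all $y\in A$,
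\[
\sum_{i=1}^N\frac1{|y-x_i|^d}
\geq q\int_S\frac{w(x)^d\,d\Hd(x)}{|y-\pi(x)|^d}
\geq q\int_S\frac{d\Hd(x)}{(|y-x|+\delta)^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $\lambda>1$ and take the charts and the number $r_0$ from Proposition \ref{charts}. Fix $r\in(0,r_0]$ and put
$$
S_r:=\Bigl\{x\in\bigcup_jf_j(U_j):\dist(x,A)\leq\lambda r\Bigr\}\supset A.
$$
By \eqref{meas}, $\Hd(S_r)<\infty$. Since $A$ is closed, $\Hd(S_r\setminus A)\to0$ as $r\to0$.

Let $\delta:=(\ln N/N)^{1/d}$, and let $Z$ be a maximal subset of $A$ whose points are at mutual distances at least $\delta$. By maximality, $\dist(a,Z)\leq\delta$ for all $a\in A$. Each set $f_j^{-1}(Z)$ is a $(\delta/\lambda)$-separated subset of the ball $U_j\subset\R^d$, so comparing volumes gives $\#Z=O(\delta^{-d})=o(N)$.

Given $y\in A$, write $y=f_j(v)$ with $B(v,r)\subset U_j$. For $|u|<r$ we have $|y-f_j(v+u)|\leq\lambda|u|$, and so $f_j(B(v,r))\subset S_r$. The first inequality in \eqref{meas} now shows that $\Hd(S_r)>0$ and that
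\begin{align*}
\int_{S_r}\frac{d\Hd(x)}{(|y-x|+\delta)^d}
&\geq\int_{|u|<r}\frac{du}{(\lambda|u|+\delta)^d}\\
&=\frac{d\beta_d}{\lambda^d}\int_0^{\lambda r/\delta}\frac{t^{d-1}\,dt}{(1+t)^d}
=\Bigl(\frac{\beta_d}{\lambda^d}+o(1)\Bigr)\ln N.
\end{align*}
The last step holds because the integral in $t$ is asymptotic to $\ln(1/\delta)$, and $d\ln(1/\delta)=\ln N-\ln\ln N$. This bound does not depend on $y$, so Lemma \ref{round} gives
$$
\liminf_{N\to\infty}\frac{M^d_N(A)}{N\ln N}\geq\frac{\lambda^{-d}\beta_d}{\Hd(A)+2^d\Hd(S_r\setminus A)}.
$$
It remains to let $r\to0$ and then $\lambda\to1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
If $\Hd(A)=0$, the assertion is Theorem \ref{lower}. Assume that $\Hd(A)>0$.

Suppose that $0<c<\limsup_{N\to\infty}M_N^d(A)/(N\ln N)$. For infinitely many $N$ there is a configuration $\omega_N$ on $A$ with $M^d(\omega_N;A)\geq cN\ln N$, and along a subsequence $\nu(\omega_N)$ converges to a probability measure. Theorem \ref{upper} with $E=A$ gives $c\leq\beta_d/\Hd(A)$. Together with Theorem \ref{lower}, this proves \eqref{limit}.

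Now let $\{\omega_N\}$ be asymptotically optimal, and let $\nu$ be the weak$^*$ limit of a subsequence of $\{\nu(\omega_N)\}$. By \eqref{limit}, Theorem \ref{upper} applies to a tail of this subsequence for every $c\in(0,\beta_d/\Hd(A))$. Therefore $\nu\geq\Hd|_A/\Hd(A)$. Both sides are probability measures, so they are equal. Since every convergent subsequence has this same limit, weak$^*$ compactness gives \eqref{distr}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{charts}]
Let $A=A_1\cup\dots\cup A_l$, where $A_i$ is a compact subset of the manifold $W_i$. Given $a\in A_i$, let $g$ be a $C^1$ parametrization of a neighborhood of $a$ in $W_i$ with $g(0)=a$. After a linear change of variable in $\R^d$, the $m\times d$ matrix $J:=g'(0)$ has orthonormal columns. The linear map $P:=J^{T}$ then has norm $1$, and $(P\circ g)'(0)$ is the identity.

By the inverse function theorem, $P\circ g$ has a local $C^1$ inverse $h$ near $P(a)$ with $h(P(a))=0$. The map $f:=g\circ h$ satisfies $P\circ f=\mathrm{id}$, $f(P(a))=a$, and $f'(P(a))=J$. Since $\|J\|=1$, we have $\|f'\|\leq\lambda$ on some ball $U:=B(P(a),2r_a)$. Thus $(U,f,P)$ is a $\lambda$-chart.

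The set $f(B(P(a),r_a))$ contains $a$ and is open in $W_i$, because $g$ and $h$ are homeomorphisms onto open subsets of $W_i$ and $\R^d$. Finitely many such sets cover $A_i$. Take the corresponding charts for $i=1,\ldots,l$, and let $r_0$ be the least of their numbers $r_a$.
\end{proof}

\end{document}
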